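\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\EXP{{\mathbb E}}
\def\PROB{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\fn{{\mathfrak n}}
\def\eps{\varepsilon}
\def\lb{\lambda}
\def\hM{{\widehat M}}
\def\la{\langle}
\def\ra{\rangle}

\title[Stochastic Flows at the Clustering Transition]
{Sample Paths of Stochastic Flows at the Clustering Transition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a nondegenerate periodic stochastic flow almost surely
spreads an initial measure into a Gaussian if and only if its largest
Lyapunov exponent is nonnegative. The covariance is a fixed matrix times
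the running maximum of the logarithmic stretching of one tangent vector.
At zero exponent the measure therefore spreads like $t^{1/4}$, with a
random variance. We find the universal scaling limit and the critical
exponents of the transition, and construct the critical statistical
equilibrium. The proof rests on the fact that all two--point motions
share one local time.
\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns the spreading of a passive substance in a
compressible stochastic flow. Such flows model particles floating on a
turbulent fluid, see Yu, Ott \& Chen \cite{YOC} and Cressman, Davoudi,
Goldburg \& Schumacher \cite{CDGS}. They have two phases, distinguished
by the sign of the largest Lyapunov exponent $\lb$. If $\lb<0$, the
substance gathers in point clusters, Le Jan \cite{L}. If $\lb>0$, then
Dolgopyat, Kaloshin \& Koralov \cite{DKK} proved that almost every
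realization of the flow forgets the initial distribution and obeys a
Central Limit Theorem. Their proof uses exponential mixing of the
two--point motion. That mixing is lost as $\lb\to0$, and their results
do not reach the transition between the phases.

Here we give a theory which covers the chaotic phase, the critical point
and a two--sided neighborhood of it. Let $\phi_t$ be the flow, fix any
unit tangent vector $v_0$, and put
\begin{equation}\label{Lambda}
S_t=\log|D\phi_t\,v_0|,\qquad \Lambda_t=\max_{0\le s\le t}S_s .
\end{equation}
We show that {\it the record stretching $\Lambda_t$ of this single vector
is a clock for the whole flow, and with respect to this clock the flow
remains chaotic at $\lb=0$}. In particular we obtain:
\begin{itemize}
\item An almost sure Central Limit Theorem with variance proportional to
$\Lambda_t$, for all $\lb\ge0$.
\item Almost sure loss of memory at $\lb=0$, and an infinite invariant
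measure on nonatomic distributions which takes the place of the
statistical equilibrium.
\item A universal scaling limit in the window $|\lb|\sim t^{-1/2}$, and
the critical exponents on both sides of the transition.
\end{itemize}

As an illustration, take the oil spot of \cite{DKK} and place it in a
periodic planar flow whose two velocity components are independent and
identically distributed. Every nondegenerate flow of this kind is exactly
critical. We shall see that the spot is almost surely asymptotically
Gaussian, with variance
\[
\frac{\text{area of the period cell}}{2\pi}\ \Lambda_t
\]
in each direction, whatever the covariance of the velocity. Since
$\Lambda_t$ behaves like the maximum of a Brownian motion, the spot has
radius of order $t^{1/4}$ and grows in bursts. These flows have
compressibility $1/2$, which is close to the value measured on free
surfaces \cite{CDGS}. (In real surface flows time correlations shift the
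critical value \cite{BDES}.)

The earlier rigorous work on $\lb=0$ closest to ours deals with two
points. Baxendale \& Stroock \cite{BS} and Baxendale \cite{B1} showed
that the two--point motion is transient, null recurrent or positive
recurrent according to the sign of $\lb$, and estimated its infinite
invariant measure at $\lb=0$. Analogous results for random
one--dimensional maps are due to Homburg \& Kalle \cite{HK} and Goverse,
Homburg \& Lamb \cite{GHL}. The latter ask for finer statistical
information, and for the dependence on a parameter near $\lb=0$. Weak
synchronization for some critical isotropic flows was proved by Cranston,
Gess \& Scheutzow \cite{CGS}. For an equation with a fixed point which
loses stability, the invariant measure scales linearly in the exponent,
Baxendale \cite{B2}.

On the physical side, Yu, Ott \& Chen \cite{YOC} and Pikovsky \cite{P}
proposed to model the logarithmic size of a cloud near the transition by
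a random walk with a reflecting barrier. Subdiffusion in related
intermittent models is discussed heuristically in \cite{MHB}. Theorems
\ref{Th2pt} and \ref{ThTrans} below prove the reflecting barrier picture
for the distances between particles.

The results are stated in the next section and proved in Sections
\ref{Sc2pt}--\ref{ScTrans}. Section \ref{ScPlane} treats the planar
example.

\section{Limit Theorems and an application to periodic flows.}

\subsection{Nondegenerate Stochastic Flows}

Let $M$ be a smooth closed connected Riemannian manifold of dimension
$N\ge2$. After rescaling the metric we regard $M$ as a submanifold of
diameter at most $1$ of a Euclidean space. Let $\phi_t$ be the stochastic
flow of diffeomorphisms \cite{K} defined by
\begin{equation}\label{SF}
dx_t=\sum_{k=1}^d X_k(x_t)\circ d\theta_k(t)+X_0(x_t)\,dt,
\qquad x_t=\phi_t(x),
\end{equation}
where $X_0,\dots,X_d$ are $C^\infty$ vector fields and $\theta$ is a
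standard Brownian motion in $\R^d$. No measure is assumed to be
preserved.

We call an equation of the form (\ref{SF}) {\it nondegenerate} if it has
the following two properties. First, $X_1,\dots,X_d$ and their iterated
brackets with $X_0,\dots,X_d$ span every tangent space. Second, from any
point the solution reaches any nonempty open set with positive
probability. Throughout the paper we make two assumptions.

(C) ({\it two--point motion}) The equation for $z_t=(x_t,y_t)$ is
nondegenerate on $\Omega=\{(x,y)\in M\times M: x\ne y\}$.

(D) ({\it motion of directions}) The equation for
$\tilde v_t=D\phi_tv/|D\phi_tv|$ is nondegenerate on the unit tangent
bundle $SM$.

By the theorems of Chow and Stroock--Varadhan, these follow from the
bracket conditions (C$_2$) and (D) of \cite{DKK}. Unlike those
conditions, they allow additive noise.

We shall see in Section \ref{ScPrep} that there are constants $\lb$ and
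$\sigma>0$ such that $S_t-\lb t$ is, up to a bounded term, a martingale
whose quadratic variation is asymptotic to $\sigma^2t$. Thus $\lb$ is the
largest Lyapunov exponent. If $\lb>0$, then $\Lambda_t\sim\lb t$. If
$\lb=0$, then $\Lambda_t\to\infty$ almost surely, and $\Lambda_t/\sqrt t$
converges in law to the modulus of a centered normal variable of variance
$\sigma^2$.

\subsection{Limit Theorems for Nondegenerate Stochastic Flows}

For $z=(x,y)\in\Omega$ put $r(z)=|x-y|$ and $H(z)=\log(1/r(z))\ge0$. We
write $r_t=r(z_t)$. The letter $Z$ denotes nonnegative random variables,
which may depend on the initial points and vectors but not on $t$, and
whose moments of every order are bounded uniformly in those points and
vectors. The notation $Y_t\approx Y'_t$ means that
\[
|Y_t-Y'_t|\le Z\,(1+\Lambda_t)^{2/3}\quad\text{for all }t\ge0 .
\]

Our first result says that the process (\ref{Lambda}) governs every pair
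of points, however far the pair is from the base point of $v_0$.

\begin{theorem}\label{Th2pt}
Let $\lb\ge0$. There is a $\sigma$-finite measure $m_2$ on $\Omega$,
positive on nonempty open sets and with $m_2(r)<\infty$, such that for
every $z_0\in\Omega$ and every continuous function $F$ with $|F|\le Cr$
\begin{align}
\log r_t&\approx S_t-\max\big(\Lambda_t,H(z_0)\big),\label{Refl}\\
\int_0^tF(z_s)\,ds&\approx m_2(F)\,\big(\Lambda_t-H(z_0)\big)^+ .
\label{Occ}
\end{align}
\end{theorem}

Next we state the CLT for measures, which is the main result. Let $\cP$
be the set of probability measures $\nu$ on $M$ with finite logarithmic
energy
\[
I(\nu)=\iint H(x,y)\,d\nu(x)\,d\nu(y).
\]
It contains all probability measures of finite $p$-energy, $p>0$, for
example the normalized volume of any compact submanifold of positive
dimension. We write $\nu(f)=\int f\,d\nu$ and $\nu_t=(\phi_t)_*\nu$.

Consider a vector valued additive functional with smooth coefficients,
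\begin{equation}\label{Add}
dA_t(x)=\sum_{k=1}^d\alpha_k(x_t)\circ d\theta_k(t)+\alpha_0(x_t)\,dt,
\qquad A_0=0 .
\end{equation}
For $c>0$ let $\cM_t[c]$ be the distribution of
$(A_t(x)-\nu(A_t))/\sqrt c$ when $x$ has law $\nu$ and the Brownian path
is fixed. Let $\cG(D)$ denote the centered Gaussian measure with
covariance $D$.

\begin{theorem}\label{ThCLT}
(a) If $\lb\ge0$, there is a nonrandom matrix $D=D(A)$ such that for
every $\nu\in\cP$, almost surely, $\cM_t[\Lambda_t]$ converges weakly to
$\cG(D)$ as $t\to\infty$.

(b) If $\lb<0$, then for every probability measure $\nu$ the variance of
$A_t$ with respect to $\nu$ is almost surely bounded in $t$.
\end{theorem}

The matrix $D$ is given by (\ref{DefD}) below. For $\lb>0$ part (a)
recovers the CLT of \cite{DKK}, whose variance is thus $\lb D$. Part (b)
is a routine consequence of the method of \cite{BS}, and is included to
show that (a) is sharp.

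We turn to the measures $\nu_t$ on $M$ itself. If $\lb=0$, then
(\ref{Refl}) shows that $\nu_t$ is close to a point mass most of the
time, and opens up only when $S_t$ is near its record. The next theorem
describes these bursts. Call a weakly continuous function $\Phi$ on the
space of probability measures {\it admissible} if
$|\Phi(\nu)|\le C\iint r\,d\nu\,d\nu$.

\begin{theorem}\label{ThEq}
Let $\lb\ge0$.

(a) For any $\nu,\nu'\in\cP$, almost surely $\nu_t-\nu'_t\to0$ weakly.

(b) There is a $\sigma$-finite measure $\fn$ on $\cP$, invariant for the
Markov process $\nu_t$ and of total mass $1/\lb\in(0,\infty]$, such that
for every $\nu\in\cP$ and every admissible $\Phi$, almost surely
\[
\frac1{\Lambda_t}\int_0^t\Phi(\nu_s)\,ds\to\fn(\Phi).
\]
\end{theorem}

If $\lb>0$, it follows that $\nu_t$ converges in law to a random measure
$\mu$ with distribution $\lb\fn$. This is the statistical equilibrium of
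\cite{L} and \cite{DKK}. If $\lb=0$, we call $\fn$ the {\it critical
statistical equilibrium}. Note that it is carried by measures without
atoms.

Finally we pass through the transition. Consider flows satisfying (C) and
(D), and functionals (\ref{Add}), whose coefficients depend on a
parameter $\eps$ and converge in $C^\infty$ as $\eps\to0$ to those for
$\eps=0$. Assume that $\lb_0=0$. Let $\sigma$, $D$ and $\fn$ refer to the
critical flow $\eps=0$, and fix $\nu\in\cP$ and $z_0\in\Omega$.

\begin{theorem}\label{ThTrans}
Let $\eps\to0$.

(a) (Critical window.) Suppose that $T\to\infty$ and
$\lb_\eps\sqrt T\to b\in\R$. Let $B_s$ be a Brownian motion with variance
$\sigma^2$ and drift $b$, and let $B^*_s=\max_{[0,s]}B$. Then
\[
\left(\frac{\Lambda_{Ts}}{\sqrt T},\ \frac{\log r_{Ts}}{\sqrt T},\
\cM_{Ts}[\sqrt T]\right)\to
\big(B_s^*,\ B_s-B_s^*,\ \cG(B_s^*D)\big)
\]
in law, in the topology of locally uniform convergence in $s\ge0$.

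(b) (Chaotic side.) If $\lb_\eps>0$, then the covariance
$\lb_\eps D_\eps$ of $\lim_{t\to\infty}\cM_t[t]$ equals
$\lb_\eps(D+o(1))$. Moreover, for every admissible $\Phi$ the statistical
equilibrium $\mu^\eps$ satisfies
$\lb_\eps^{-1}\,\EXP\,\Phi(\mu^\eps)\to\fn(\Phi)$.

(c) (Clustering side.) If $\lb_\eps<0$ and $t\lb_\eps^2\to\infty$, then
$\cM_t[1/|\lb_\eps|]$ converges in law to $\cG(\zeta D)$, where $\zeta$
is an exponential random variable with mean $\sigma^2/2$.
\end{theorem}

Part (a) applies in particular to a fixed critical flow, with $b=0$.

\subsection{Application to periodic flows.}

Let the fields $X_k$ on $\R^N$ be periodic with respect to a lattice, and
let the flow on the torus satisfy (C) and (D). Let $\nu$ be a compactly
supported probability measure on $\R^N$ whose projection to the torus
belongs to $\cP$. For $\alpha_k=X_k$ we have $x_t=x+A_t(x)$, so Theorems
\ref{ThCLT} and \ref{ThTrans} describe the spot $\nu_t$ in $\R^N$.

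\medskip
{\bf Theorem 2$'$.} {\it If $\lb\ge0$, then almost surely the measure
$\nu_t$, centered at its mean and scaled by $\Lambda_t^{-1/2}$, converges
weakly to $\cG(D)$, where $D$ is nonrandom and positive definite. If
$\lb=0$, then after scaling by $t^{-1/4}$ instead it converges in law to
$\cG(\sigma|g|D)$, where $g$ is a standard normal variable. If $\lb<0$,
its variance is almost surely bounded.}
\medskip

Only the positivity of $D$ needs a separate argument. It is given at the
end of Section \ref{ScCLT}. By Theorem \ref{ThTrans}, the diffusivity of
the spot vanishes like $\lb$ on one side of the transition, and its final
radius diverges like $|\lb|^{-1/2}$ on the other.

In the plane there is a large class of critical flows for which $D$ can
be computed. Let $f=(f_1,\dots,f_m)$ be a smooth map from $\R^2$ to
$\R^m$, periodic with respect to a lattice of covolume $\mathcal A$.
Assume that $f(x)$ and $f(y)$ are linearly independent for distinct
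points of the torus, and that $f,\partial_1f,\partial_2f$ are linearly
independent at every point. Consider the It\^o equation
\begin{equation}\label{Plane}
dx_t=\sum_{j=1}^mf_j(x_t)\,d\vec\theta_j(t),
\end{equation}
where the $\vec\theta_j$ are independent planar Brownian motions.

\begin{theorem}\label{ThPlane}
The flow (\ref{Plane}) satisfies (C) and (D), its exponent is $\lb=0$,
and $D=\frac{\mathcal A}{2\pi}\,{\rm Id}$.
\end{theorem}

\begin{remark}
For $f=(1,\cos x_1,\sin x_1,\cos x_2,\sin x_2)$ the process $S_t$ is a
standard Brownian motion, and the limiting variance of the spot in each
direction is $2\pi\max_{s\le t}S_s$.
\end{remark}

Theorem \ref{Th2pt} is proved in Section \ref{Sc2pt}, Theorem \ref{ThCLT}
in Section \ref{ScCLT}, and Theorem \ref{ThEq} in Section \ref{ScEq}. The
estimates are uniform near a given flow, and this yields Theorem
\ref{ThTrans} in Section \ref{ScTrans}.

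\section{The two--point motion}\label{Sc2pt}

\subsection{Outline of the proof}

When $\lb=0$, the excursions of $z_t$ towards the diagonal have infinite
mean length. We therefore measure time by $K_t=\int_0^tr_s^a\,ds$, with a
small $a>0$. In this time the two--point motion satisfies the Doeblin
condition, uniformly up to the diagonal.

During one excursion, however long, the increments of $\log r_t$ and of
the logarithmic stretching at $x_t$ differ by a quantity of order one. So
the difference of the two processes obeys a law of large numbers in the
time $K_t$. Since $\log r_t\le0$, and $\log r_t$ is of order one at some
moment of each unit of that time, this identifies $K_t$ with a multiple
of the record stretching at $x$. But $K_t$ is symmetric in $x$ and $y$.
Hence the record stretching is asymptotically the same at all points.

\subsection{Preparatory Lemmas}\label{ScPrep}

Fix a {\it reference flow} with $\lb\ge0$. Let $\cU$ be the set of flows
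which satisfy (C) and (D) and whose fields lie in a sufficiently small
$C^\infty$ neighborhood of the reference fields. Flows in $\cU$ may have
negative exponent. Unless stated otherwise, the positive constants $c,C$
and the bounds on the moments of $Z$ are uniform over $\cU$.

We use the following standard facts about the induced diffusions on
$E=\Omega$, $SM$ and $M$, see \cite{Ho, IK, KS}. (Nondegeneracy on $M$
follows from (D) by projection.)

(H1) There is a transition density, continuous on
$(0,\infty)\times E\times E$. It depends continuously, in the locally
uniform topology, on the fields.

(H2) For every compact $Q\subset E$ and nonempty open $O\subset E$ there
are $T$ and $c$ such that the expected time spent in $O$ before time $T$
is at least $c$, for all initial points in $Q$ and all nearby flows. This
follows from irreducibility, continuous dependence and a finite covering.
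Together with (H1) it shows that, for larger $T$ and smaller $c$, the
expected occupation measure up to time $T$ is at least $c\,\omega$, where
$\omega$ is the normalized volume of a small ball.

(H3) If $E$ is compact, the resolvent therefore satisfies the Doeblin
condition. There is a unique invariant probability measure, and it has
full support. The Poisson equation with a smooth right-hand side of zero
mean has a unique solution of zero mean. By the subelliptic estimates
this solution is smooth and depends continuously in $C^\infty$ on the
data.

Let $\tilde X_k$ be the fields induced on $SM$, and let $\tilde L$ and
$\tilde\mu$ be the generator and the invariant measure of $\tilde v_t$.
Put $g_k(v)=\la\nabla_vX_k,v\ra$ and
$q=g_0+\frac12\sum_{k\ge1}\tilde X_kg_k$. Define $\lb$, $u$, $\beta_k$,
$\sigma$ and $u_2$ successively by
\begin{gather*}
\lb=\tilde\mu(q),\qquad \tilde Lu=\lb-q,\qquad
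\beta_k=g_k+\tilde X_ku\quad(k\ge1),\\
\sigma^2=\tilde\mu(|\beta|^2),\qquad \tilde Lu_2=\sigma^2-|\beta|^2 .
\end{gather*}
For a nonzero tangent vector $w$ let $\hat w=w/|w|$ and
$\ell(w)=\log|w|+u(\hat w)$. By It\^o's formula
\begin{equation}\label{Lin}
\ell(D\phi_tv)=\ell(v)+\lb t+\sum_k\int_0^t\beta_k(\tilde v_s)\,
d\theta_k(s).
\end{equation}
The equation for $u_2$ shows that the quadratic variation of this
martingale is $\sigma^2t+O(1)$ plus a stochastic integral with bounded
coefficients.

We have $\sigma>0$. Otherwise all $\beta_k$ vanish. If lengths of curves
are measured by means of $e^\ell$, then $\phi_t$ multiplies all distances
by $e^{\lb t}$. Since $\phi_t$ is onto, $\lb=0$. Then $z_t$ cannot
approach the diagonal, which contradicts (C).

Let $\hM=\Omega\cup SM$ be the oriented blow-up of $M\times M$ along the
diagonal. It is a compact manifold with boundary $SM$, and $r$ is a
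smooth function on it which vanishes to first order on the boundary. The
fields $X_k^{(2)}=(X_k,X_k)$ are tangent to the diagonal. Hence they
extend smoothly to $\hM$, with boundary values $\tilde X_k$, and
$X^{(2)}_k\log r$ extends smoothly, with boundary value $g_k$.

Extend $u$ and $u_2$ smoothly to $\hM$ by a fixed extension operator, and
put $\rho=\log r+u$ on $\Omega$. Then $X_k^{(2)}\rho$ is a smooth
extension of $\beta_k$, which we denote by the same letter. If $L_2$ is
the generator of $z_t$, then $V=\lb-L_2\rho$ is smooth on $\hM$ and
vanishes on the boundary. Thus $|V|\le Cr$ and
\begin{equation}\label{Nonlin}
\rho(z_t)=\rho(z_0)+\lb t-\int_0^tV(z_s)\,ds
+\sum_k\int_0^t\beta_k(z_s)\,d\theta_k(s).
\end{equation}

We use a Lyapunov function of the type introduced in \cite{BS}. For small
$a>0$ let $W=e^{a\rho}(1+a^2u_2/2)$. Since
$L_2u_2=\sigma^2-|\beta|^2+O(r)$, direct differentiation gives
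\begin{equation}\label{LW}
L_2W=e^{a\rho}\Big(a\lb+\frac{a^2\sigma^2}2+O(a^3)+O(ar)\Big).
\end{equation}
Choose $a\in(0,1/4]$, then $\bar r>0$, and then $\cU$ so small that, with
$\kappa=r^a$,
\[
c\kappa\le W\le C\kappa\ \text{ on }\Omega,\qquad
L_2W\ge c\kappa\ \text{ on }\{r\le\bar r\}.
\]
Define
\begin{gather*}
K_t=\int_0^t\kappa(z_s)\,ds,\\
t_j=\inf\{t:K_t=j\},\qquad \tau(\delta)=\inf\{t:r_t\ge\delta\}.
\end{gather*}
These stopping times are allowed to be infinite.

\begin{lemma}\label{LGreen}
For all $z_0\in\Omega$ and $\delta\le\bar r$ we have
$\EXP K_{\tau(\delta)}\le C\delta^a$. If $\lb\ge0$, then almost surely
$K_\infty=\infty$ and $z_t$ visits every nonempty open subset of
$\Omega$.
\end{lemma}

{\it Proof:} The first statement is Dynkin's formula for $W$. Let
$\lb\ge0$. For large $C$ the process $(\rho+CW)(z_t)$, stopped at
$\tau(\bar r)$, is a submartingale bounded from above, so it converges.
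On $\{\tau(\bar r)=\infty\}$ the distance $r_t$ is therefore bounded away
from zero, and $K_{\tau(\bar r)}=\infty$. By the first statement this
event has probability zero. So $z_t$ returns to the compact set
$\{r\ge\bar r\}$ at arbitrarily large times. The remaining claims follow
from (H2) and the conditional Borel--Cantelli Lemma. Q.E.D.

The next Lemma is a version, uniform through the transition, of the
Poisson equation for Neveu's special functions \cite{N}.

\begin{lemma}\label{LPois}
For each flow in $\cU$ there is a probability measure $\pi$ on $\Omega$,
positive on nonempty open sets, with the following properties.

(a) If $F$ is continuous and $|F|\le\kappa$, then
$\int_0^tF(z_s)\,ds-\pi(F/\kappa)K_t$ differs by at most $C$ from a
continuous martingale.

(b) If flows in $\cU$ converge to the reference flow, and uniformly
bounded continuous functions $f_\eps$ converge locally uniformly to $f$,
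then $\pi_\eps(f_\eps)\to\pi(f)$.

(c) After shrinking $\cU$, the number $\gamma=\pi(V/\kappa)$ satisfies
$c\le\gamma\le C$.
\end{lemma}

{\it Proof:} Let $\omega$ be given by (H2) for $Q=\{r\ge\bar r\}$.
Consider the Markov operator
\[
Rf(z)=\EXP_z\Big(\int_0^\infty e^{-K_t}f(z_t)\,dK_t
+e^{-K_\infty}\omega(f)\Big).
\]
The second term vanishes if $\lb\ge0$. By (H2), $R(z,\cdot)\ge c\,\omega$
for $z\in Q$, and we may assume $c\le1$. For arbitrary $z$ we apply the
Markov property at $\tau(\bar r)$ if this time is finite, and use the
second term otherwise. By Lemma \ref{LGreen} and Jensen's inequality,
\[
R(z,\cdot)\ge c\,\EXP_z\big(e^{-K_{\tau(\bar r)}}\big)\,\omega
\ge ce^{-C}\omega .
\]
Hence $R$ has a unique invariant probability measure $\pi$, and
$\|R^nf-\pi(f)\|_\infty\le Ce^{-cn}\|f\|_\infty$. By irreducibility $\pi$
is positive on open sets.

(a) Let $f=F/\kappa-\pi(F/\kappa)$, $g=\sum_{n\ge0}R^nf$ and $h=Rg=g-f$.
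These functions are bounded by $C$. By the Markov property,
\[
e^{-K_t}h(z_t)+\int_0^te^{-K_s}g(z_s)\,dK_s
\]
is a martingale. It has a continuous version, since the filtration is
Brownian. Integrating $e^{K_t}$ against it, we see that
$h(z_t)+\int_0^tf(z_s)\,dK_s$ is a martingale.

(b) Let $z_\eps\to z$. The corresponding trajectories converge in
probability, uniformly on each interval $[0,T]$. The part of the
expression for $R_\eps f_\eps(z_\eps)$ which does not come from $[0,T]$
is at most $C\,\EXP e^{-K^\eps_T}$. This tends to $C\,\EXP e^{-K_T}$,
which is small for large $T$ because $K_\infty=\infty$ for the reference
flow. Thus $R_\eps f_\eps(z_\eps)\to Rf(z)$. The only properties of
$f_\eps$ used here are uniform boundedness and
$f_\eps(z_\eps)\to f(z)$ whenever $z_\eps\to z$. So we can iterate and
get $R_\eps^nf_\eps(z)\to R^nf(z)$ for each $n$. The claim follows from
the uniform convergence as $n\to\infty$.

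(c) By (a) and (\ref{Nonlin}),
\begin{equation}\label{Comp}
\log r_t=\lb t-\gamma K_t+Y_t+O(1),
\end{equation}
where $Y_t$ is a continuous martingale. Suppose that $\gamma\le0$ for the
reference flow. Then $Y_t$ is bounded from above, so it converges. Hence
$\log r_t$ is bounded from below, contrary to Lemma \ref{LGreen}. For
nearby flows use (b). Q.E.D.

We define
\[
m_2(F)=\pi(F/\kappa)/\gamma .
\]
Taking expectations in Lemma \ref{LPois}(a) and in (\ref{Comp}), we get
for $|F|\le C\kappa$, uniformly in $t$ and $z_0$,
\begin{equation}\label{Mean}
\EXP\int_0^tF(z_s)\,ds=m_2(F)\big(\lb t+\EXP H(z_t)-H(z_0)\big)+O(1).
\end{equation}

Next we show that all vectors at a given point are stretched alike.

\begin{lemma}\label{LDir}
For nonzero $v,w\in T_xM$ let $J_t=\ell(D\phi_tv)-\ell(D\phi_tw)$. Then
\[
\EXP\sup_{t\ge0}|J_t-J_0|\le C|\hat v-\hat w|^{1/4}.
\]
\end{lemma}

{\it Proof:} We may assume that $|v|=|w|=1$. Let
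$U_t(v)=\|D_x\phi_t\|/|D\phi_tv|$. We claim that
$\EXP\,U_t(v)^{1/2}\le C$ for all $t$. For $t\le1$ this holds because
$\|(D_x\phi_t)^{\pm1}\|$ have moments of all orders.

Let $t>1$, and let $\phi_{1,t}$ be the flow from time $1$ to time $t$. It
is independent of $\tilde v_1$, and $\tilde v_1$ has a bounded density on
$SM$ by (H1). For any nonzero linear map $G$, the unit vectors $e$ with
$|Ge|\le\|G\|/s$ form a set of measure at most $C/s$. Therefore
$U'=\|D_{x_1}\phi_{1,t}\|/|D\phi_{1,t}\tilde v_1|$ satisfies
$\PROB\{U'>s\}\le C/s$. Since
$U_t(v)\le U'\,\|D_x\phi_1\|\,\|(D_x\phi_1)^{-1}\|$, the claim follows
from H\"older's inequality.

Put $s=|v-w|\max(U_t(v),U_t(w))$. Then
\[
\big|\log|D\phi_tv|-\log|D\phi_tw|\big|\le\log(1+s),\qquad
|\tilde v_t-\tilde w_t|\le2\min(1,s).
\]
So $J_t^2\le Cs^{1/2}$, and $\EXP J_t^2\le C|v-w|^{1/2}$ for all $t$. By
(\ref{Lin}), $J_t$ is a martingale, and Doob's inequality completes the
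proof. Q.E.D.

For $z_0=(x,y)$ and a unit vector $v\in T_xM$ put
\[
\Gamma_t=\ell(D\phi_tv)-\rho(z_t).
\]
The following Lemma controls the error of linearization over a whole
excursion.

\begin{lemma}\label{LLin}
$\PROB\{\sup_{t<t_1}|\Gamma_t-\Gamma_0|>s\}\le Ce^{-cs}$, uniformly in
$z_0$ and $v$.
\end{lemma}

{\it Proof:} It is enough to bound the expectation of the supremum by a
constant $C_0$, uniformly in $z_0$ and $v$. Indeed, $\Gamma$ is
continuous, and its increments are additive functionals of
$(z_t,\tilde v_t)$. By the strong Markov property, the probability that
the supremum exceeds $2C_0n$ is then at most $2^{-n}$.

Fix a Riemannian distance on $\hM$. For $z=(x,y)$ choose measurably a
unit vector $e(z)\in T_xM$ with ${\rm dist}(z,e(z))\le Cr(z)$. Let $w(z)$
be the positive multiple of $e(z)$ with $\ell(w(z))=\rho(z)$, and let
$w_t=w(z_t)$. For nonzero vectors at the same point put
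\[
\Delta(w,w')=|\ell(w)-\ell(w')|+|\hat w-\hat w'|^{1/4}.
\]
We claim that
\begin{equation}\label{Step}
\EXP\sup_{t\le1}\Delta(D\phi_tw_0,w_t)\le Cr_0^{1/4}\le C\kappa(z_0).
\end{equation}
Let $e_t$ be the direction of $D\phi_tw_0$. The processes $z_t$ and $e_t$
solve the same smooth equation on $\hM$ and start at distance $O(r_0)$.
So $\sup_{t\le1}{\rm dist}(z_t,e_t)$ is $O(r_0)$ in $L^2$. As $e_t$ lies
on the boundary, both $r_t$ and $|e(z_t)-e_t|$ are at most
$C\,{\rm dist}(z_t,e_t)$. Subtracting (\ref{Nonlin}) from (\ref{Lin}), we
see that $\sup_{t\le1}|\ell(D\phi_tw_0)-\rho(z_t)|$ is also $O(r_0)$ in
$L^2$. This proves (\ref{Step}).

By Lemma \ref{LDir}, $\Gamma_t-\Gamma_0$ differs from
$\ell(D\phi_tw_0)-\ell(w_t)$ by a process whose supremum has bounded
expectation. If $m=[t]$, then
\begin{multline*}
\ell(D\phi_tw_0)-\ell(w_t)=
\sum_{n=0}^{m-1}\big[\ell(D\phi_{n,t}w_n)-\ell(D\phi_{n+1,t}w_{n+1})\big]
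\\+\big[\ell(D\phi_{m,t}w_m)-\ell(w_t)\big].
\end{multline*}
Apply Lemma \ref{LDir} at time $n+1$ to the vectors $D\phi_{n,n+1}w_n$
and $w_{n+1}$, and then apply (\ref{Step}) at time $n$. This shows that
the supremum over $t\ge n+1$ of the modulus of the $n$-th term has
conditional expectation at most $C\kappa(z_n)$, given the past up to time
$n$. By (\ref{Step}) the same is true of the last term on $[m,m+1]$, with
$n=m$. For $t<t_1$ only the indices $n<t_1$ occur. Hence
\[
\EXP\sup_{t<t_1}|\Gamma_t-\Gamma_0|\le
C+C\,\EXP\sum_{n<t_1}\kappa(z_n).
\]
By (\ref{Nonlin}) and Jensen's inequality, $\kappa(z)\le C\,\EXP_zK_1$.
So the last expectation is at most $C\,\EXP K_{t_1+1}\le2C$. Q.E.D.

\subsection{Proof of Theorem \ref{Th2pt}}

We prove (\ref{Refl}) and (\ref{Occ}) {\it for all flows in $\cU$ and all
continuous $F$ with $|F|\le\kappa$, with uniform constants}.

Let $Y_t$ be a continuous martingale whose oscillations on the intervals
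$[t_j,t_{j+1})$ have uniformly bounded moments of every order. By the
Burkholder--Davis--Gundy inequalities, $\sup_{t<t_n}|Y_t-Y_0|$ is
$O(\sqrt n)$ in every $L^p$. Summing over dyadic $n$ we get
$|Y_t-Y_0|\le Z(1+K_t)^{2/3}$. This applies to the martingale of Lemma
\ref{LPois}(a), whose oscillations are bounded. Thus
\begin{equation}\label{FK}
\Big|\int_0^tF(z_s)\,ds-m_2(F)\gamma K_t\Big|\le Z(1+K_t)^{2/3}.
\end{equation}

By (\ref{Lin}), (\ref{Nonlin}) and Lemma \ref{LPois}(a), the process
$\Gamma_t-\gamma K_t$ is also a martingale up to a bounded term. Its
oscillations are controlled by Lemma \ref{LLin}. Write $S_t(v)$ and
$\Lambda_t(v)$ for the quantities (\ref{Lambda}) with $v$ in place of
$v_0$, and let $H=H(z_0)$. For any unit $v\in T_xM$ we obtain
\begin{equation}\label{Sko}
\big|S_t(v)-\log r_t-H-\gamma K_t\big|\le Z(1+K_t)^{2/3}.
\end{equation}
Since $\log r_t\le0$ and $K_t$ increases, it follows that
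\[
\Lambda_t(v)\le H+\gamma K_t+Z(1+K_t)^{2/3}.
\]

For the opposite bound let $H_j$ be the minimum of $H(z_s)$ over
$[t_{j-1},t_j]$ if $t_j<\infty$, and let $H_j=0$ otherwise. If $H_j>s$,
then after time $t_{j-1}$ the functional $K$ gains one unit before the
distance reaches $e^{-s}$. By Lemma \ref{LGreen},
$\PROB\{H_j>s\}\le Ce^{-as}$. So $H_j\le Zj^{2/3}$ for all $j\ge1$.

If $K_t\ge1$, take $j=[K_t]$ and use (\ref{Sko}) at the moment when the
minimum $H_j$ is attained. This gives
$\Lambda_t(v)\ge H+\gamma K_t-Z(1+K_t)^{2/3}$. If $K_t<1$, we simply have
$\gamma K_t\le C$. In both cases
\begin{equation}\label{KL}
\big|\gamma K_t-(\Lambda_t(v)-H)^+\big|\le Z(1+K_t)^{2/3}.
\end{equation}
By Young's inequality this implies $1+K_t\le Z(1+\Lambda_t(v))$. Now
(\ref{FK}), (\ref{Sko}) and (\ref{KL}) give (\ref{Refl}) and (\ref{Occ})
with $v$ in place of $v_0$.

It remains to change the vector. Let $v'$ be a unit vector at $y$.
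Estimate (\ref{Sko}) for the pair $(y,x)$ and the vector $v'$ involves
the same $r_t$, $H$ and $K_t$. Subtracting the two estimates, we get
\[
|S_t(v)-S_t(v')|\le Z(1+K_t)^{2/3}\le
Z\big(1+\min(\Lambda_t(v),\Lambda_t(v'))\big)^{2/3}.
\]
The right-hand side increases with $t$, so it bounds
$|\Lambda_t(v)-\Lambda_t(v')|$ as well. This holds for any two unit
vectors at distinct points. Two vectors at the same point can be compared
through a third one. Hence $S_t(v)\approx S_t$ and
$\Lambda_t(v)\approx\Lambda_t$, and in particular
$1+\Lambda_t(v)\le Z(1+\Lambda_t)$. The Theorem follows. Q.E.D.

\section{CLT for measures}\label{ScCLT}

\subsection{Estimate of the characteristic function.}

Deducing a CLT for fixed noise from the two--point motion by a second
moment computation is a known device, see \cite{ALS, DS, DD}. Here the
normalization is random. The device still works, because by Theorem
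\ref{Th2pt} the normalization is the same for all pairs.

Let $L$ be the generator of $x_t$. By (H3) there are a constant vector
$\bar\alpha$ and a smooth function $\chi$ with
$L\chi=\bar\alpha-\alpha_0-\frac12\sum_{k\ge1}X_k\alpha_k$. Put
$b_k=\alpha_k+X_k\chi$. Then
\begin{equation}\label{Corr}
\begin{gathered}
A_t(x)=\bar\alpha t+\chi(x)-\chi(x_t)+N_t(x),\\
N_t(x)=\sum_k\int_0^tb_k(x_s)\,d\theta_k(s).
\end{gathered}
\end{equation}
Define the symmetric matrix $D$ by
\begin{equation}\label{DefD}
D\xi\cdot\xi=\frac12\int_\Omega\sum_k
\big(\xi\cdot(b_k(x)-b_k(y))\big)^2\,dm_2(x,y).
\end{equation}
Let $\psi_t(\xi)=\nu\big(\exp\{i\xi\cdot(A_t-\nu(A_t))\}\big)$.

\begin{proposition}\label{PrChar}
For every flow in $\cU$, every $\nu\in\cP$ and every $n\ge1$
\[
\EXP\sup_{t:\,\Lambda_t\le n}\Big|\psi_t\Big(\frac\xi{\sqrt n}\Big)-
\exp\Big(-\frac{\Lambda_t}{2n}D\xi\cdot\xi\Big)\Big|^2\le
C\big(1+I(\nu)\big)\,n^{-1/3}.
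\]
The constant is uniform for $\xi$ in a bounded set and $\alpha_k$ in a
bounded subset of $C^\infty$.
\end{proposition}

{\it Proof:} Let $\delta=(1+I(\nu))n^{-1/3}$. We stop all processes at
the time $\inf\{t:\Lambda_t>n\}$. Put
\[
Y_t(x)=\frac{\xi\cdot(N_t(x)-\nu(N_t))}{\sqrt n},\qquad
q_t=\frac{\Lambda_t}n\,D\xi\cdot\xi\le\bar q=D\xi\cdot\xi .
\]
By (\ref{Corr}), $\psi_t(\xi/\sqrt n)=\nu(e^{iY_t})+O(n^{-1/2})$.

Let $Q_t(x,y)$ be the quadratic variation of $Y(x)-Y(y)$. The measure
$\nu$ has no atoms, so (\ref{Occ}) gives
\[
\iint\EXP\sup_t|Q_t(x,y)-2q_t|\,d\nu(x)\,d\nu(y)\le C\delta .
\]
Since $\nu(Y_t)=0$, the mutual variations are determined by $Q$:
\[
2\la Y(x),Y(y)\ra_t=\nu(Q_t(x,\cdot))+\nu(Q_t(\cdot,y))-Q_t(x,y)
-\iint Q_t\,d\nu\,d\nu .
\]
For $x\ne y$ the four main terms $2q_t$ cancel. For $x=y$ we have
$Q_t(x,x)=0$, and one main term survives. Hence the quantities
\[
e_1(x)=\sup_t|\la Y(x)\ra_t-q_t|,\qquad
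e_2(x,y)=\sup_t|\la Y(x),Y(y)\ra_t|
\]
satisfy
\begin{equation}\label{Errors}
\int\EXP\,e_1\,d\nu+\iint\EXP\,e_2\,d\nu\,d\nu\le C\delta .
\end{equation}

Let $Y'(x)$ be the martingale $Y(x)$ stopped when its quadratic variation
reaches $\bar q+1$. Then
\[
\mathcal E_t(x)=\exp\Big(iY'_t(x)+\frac12\la Y'(x)\ra_t\Big)
\]
is a bounded martingale. So is
$\mathcal E_t(x)\overline{\mathcal E_t(y)}\exp(-\la Y'(x),Y'(y)\ra_t)$,
which is the stochastic exponential of $i(Y'(x)-Y'(y))$. We have
$|\la Y'(x),Y'(y)\ra_t|\le\min(e_2,\bar q+1)$. Therefore
\[
\big|\EXP\,\mathcal E_t(x)\overline{\mathcal E_t(y)}-1\big|\le
C\,\EXP\,e_2(x,y).
\]
Integrating over $x$ and $y$ gives
$\EXP|\nu(\mathcal E_t)-1|^2\le C\delta$ for all $t$. By Doob's
inequality, $\EXP\sup_t|\nu(\mathcal E_t)-1|^2\le C\delta$.

Finally, $Y'(x)=Y(x)$ if $e_1(x)<1$. Hence
\[
\big|e^{iY_t(x)}-e^{-q_t/2}\mathcal E_t(x)\big|\le C\min(e_1(x),1),
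\]
and the Proposition follows from (\ref{Errors}). Q.E.D.

\subsection{Proof of the Main Result.}

For probability measures $\eta,\eta'$ on a Euclidean space put
\begin{equation}\label{Metric}
{\rm dist}(\eta,\eta')=\int|\hat\eta(\xi)-\hat\eta'(\xi)|\,e^{-|\xi|}\,
d\xi,
\end{equation}
where the hat denotes the characteristic function. This metric induces
weak convergence.

{\it Proof of Theorem \ref{ThCLT}:} (a) Sum the estimate of Proposition
\ref{PrChar} over $n=2^j$. By Fubini's Theorem, almost surely the
supremum in that estimate tends to zero along this sequence for almost
every $\xi$. Hence almost surely
\[
\sup_{t:\,\Lambda_t\le2^j}{\rm dist}\big(\cM_t[2^j],\,
\cG(2^{-j}\Lambda_tD)\big)\to0 .
\]
Choose $j=j(t)$ with $2^{j-1}<\Lambda_t\le2^j$. Then $j(t)\to\infty$. Any
sequence of times tending to infinity has a subsequence along which
$2^{-j}\Lambda_t$ converges to some $s\in[1/2,1]$. Along it
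$\cM_t[2^j]\to\cG(sD)$, and so $\cM_t[\Lambda_t]\to\cG(D)$.

(b) Formula (\ref{LW}) holds for any flow satisfying (C) and (D). If
$\lb<0$, we can choose $a$ and $\bar r$, now depending on the flow, so
that $L_2W\le-c\kappa$ on $\{r\le\bar r\}$. Then $W(z_t)$ is a
supermartingale up to time $\tau(\bar r)$, and
$\EXP K_{\tau(\bar r)}\le C$. Moreover, if $r_0$ is small enough, then
$\tau(\bar r)=\infty$ with probability at least $1/2$.

By (H2), from $\{r\ge\bar r\}$ such a small distance is reached within a
fixed time $T$ with probability bounded from below. Divide the trajectory
into cycles, each consisting of a time interval of length $T$ followed by
the wait for $\{r\ge\bar r\}$. Given the past, each cycle contributes at
most $C$ to the expectation of $K_\infty$, and is the last one with
probability at least $c$. So $\sup_z\EXP_zK_\infty<\infty$.

It follows that $\EXP|N_t(x)-N_t(y)|^2\le C$. Thus the variance of $N_t$
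with respect to $\nu$ is a nonnegative submartingale with bounded
expectation, and it is almost surely bounded. By (\ref{Corr}) the same is
true for $A_t$. Q.E.D.

{\it Proof of Theorem 2$'$:} We have to show that $D$ is positive
definite. Suppose $D\xi\cdot\xi=0$ for some $\xi\ne0$. Since $m_2$ is
positive on open sets, the functions $\xi\cdot b_k$ are constant. Let
$h(x)=\xi\cdot(x+\chi(x))$. By (\ref{Corr}),
\[
h(x_1)-h(y_1)=h(x)-h(y).
\]
If $x$ and $y$ are distinct on the torus, then $(x_1,y_1)$ has a density
on $\R^{2N}$. So the level set of $h(x)-h(y)$ through any such pair has
positive Lebesgue measure. But $h$ is not constant, and there are
uncountably many of these level sets. This is impossible. Q.E.D.

\section{The statistical equilibrium}\label{ScEq}

\subsection{Loss of memory.}

{\it Proof of Theorem \ref{ThEq}(a):} Let $\eta=\nu-\nu'$ and
$\eta_t=\nu_t-\nu'_t$. For $r\le1$,
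\[
\log\frac1r=\int_0^\infty\big(e^{-sr^2}-e^{-s}\big)\frac{ds}{2s}.
\]
The integrand is nonnegative. Its integral against $\eta\times\eta$ is
nonnegative too, since the Gaussian kernel is positive definite and
$\eta(M)=0$. It follows that $H$ is integrable with respect to
$\nu\times\nu'$, and that $I(\eta)\ge0$. In the same way $I(\eta_t)\ge0$.

Let $f\in C^\infty(M)$ and $F(x,y)=(f(x)-f(y))^2$. Then
$\iint F\,d\eta_s\,d\eta_s=-2\eta_s(f)^2$. Integrate (\ref{Mean}) against
$\eta\times\eta$. The term $\lb t$ drops out, and we get
\[
2\,\EXP\int_0^t\eta_s(f)^2\,ds+m_2(F)\,\EXP I(\eta_t)
=m_2(F)\,I(\eta)+O(1).
\]
Therefore $\int_0^\infty\eta_s(f)^2\,ds<\infty$ almost surely.

The It\^o process $\eta_t(f)$ has bounded coefficients. So each time its
modulus is at least $2\delta$, it stays above $\delta$ for a fixed time,
depending on $\delta$, with conditional probability at least $1/2$. By
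the conditional Borel--Cantelli Lemma, the convergence of the integral
forces $\eta_t(f)\to0$. It remains to take a countable dense set of
functions $f$. Q.E.D.

\subsection{Inducing at the records.}\label{ScInd}

{\it Proof of Theorem \ref{ThEq}(b):} For a large number $n$ let
$T=\inf\{t:S_t=n\}$. This time is finite since $\lb\ge0$. We have
$S_T=\Lambda_T=n$, so by (\ref{Refl})
\[
H(z_T)\le(H(z_0)-n)^++Z(1+n)^{2/3}.
\]
Fix $n$ so large that the $L^2$ norm of the last term is at most $n/2$.
Considering separately the cases $H(z_0)\ge n$ and $H(z_0)<n$, we find
that
\begin{equation}\label{Drift}
\EXP H(z_T)^2\le H(z_0)^2-nH(z_0)+n^2/2 .
\end{equation}

Let $T_0=0$. Let $T_{j+1}-T_j$ be the time $T$ computed for the Brownian
motion $\theta(T_j+\cdot)-\theta(T_j)$, always with the same vector
$v_0$. The pieces of the noise between these times are independent and
identically distributed. So $\nu_{T_j}$ is a Feller chain on the compact
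space of all probability measures on $M$.

Start this chain from the normalized volume. Summing (\ref{Drift}) gives
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}\EXP I(\nu_{T_j})\le n/2 .
\]
Since $I$ is lower semicontinuous, the Krylov--Bogolyubov construction
yields a stationary law $\Pi$ with
\begin{equation}\label{Tight}
\int I\,d\Pi\le n/2 .
\end{equation}
By part (a), $\Pi$ is the only stationary law carried by $\cP$. In
particular it is ergodic.

Write $\kappa(\nu)=\iint\kappa\,d\nu\,d\nu$. This is a weakly continuous
function, positive on $\cP$, and every admissible $\Phi$ satisfies
$|\Phi|\le C\kappa$. Formula (\ref{Occ}) with $F=\kappa$ shows that the
moments of $K_T$ are bounded uniformly in $z_0$. Integrating the same
formula against $\nu\times\nu$, we see that for every $\nu\in\cP$, almost
surely,
\begin{equation}\label{Total}
\frac1{\Lambda_t}\int_0^t\kappa(\nu_s)\,ds\to\frac1\gamma .
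\end{equation}

Define the measure $\fn$ by
\begin{equation}\label{Defn}
\fn(\Phi)=\frac1{c_0}\int\EXP\Big(\int_0^T\Phi(\nu_s)\,ds\Big)d\Pi(\nu),
\end{equation}
where $c_0\in(0,\infty)$ is chosen so that $\fn(\kappa)=1/\gamma$. It is
$\sigma$-finite, and it is carried by $\cP$ because diffeomorphisms
preserve $\cP$. It is invariant. Indeed, replacing $\nu_s$ by $\nu_{s+t}$
in (\ref{Defn}), for bounded $\Phi\ge0$, adds an integral over $[T,T+t]$
and removes one over $[0,t]$, and these have the same mean.

Let $|\Phi|\le C\kappa$. Apply Birkhoff's theorem to the integrals of
$\Phi(\nu_s)$ and $\kappa(\nu_s)$ over $[T_j,T_{j+1}]$. Together with
(\ref{Total}) it shows that, for $\Pi$-almost every initial measure
$\nu'$, almost surely $\Lambda_{T_j}/j\to c_0$ and
\begin{equation}\label{Birk}
\frac1{\Lambda_t}\int_0^t\Phi(\nu'_s)\,ds\to\fn(\Phi).
\end{equation}
Also $T_j/j\to\EXP T\in(0,\infty]$ and $\Lambda_t/t\to\lb$. So the total
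mass of $\fn$ is $\EXP T/c_0=1/\lb$.

It remains to pass from $\nu'$ to an arbitrary $\nu\in\cP$. First let
$\Phi$ be continuous and vanish on $\{\kappa\le\delta\}$ for some
$\delta>0$. Choose $\nu'\in\cP$ satisfying (\ref{Birk}). By part (a) and
uniform continuity,
\[
|\Phi(\nu_s)-\Phi(\nu'_s)|=o\big(\kappa(\nu_s)+\kappa(\nu'_s)\big).
\]
So by (\ref{Total}) the limit (\ref{Birk}) holds for $\nu$ as well.

For a general admissible $\Phi$, let $\Psi_\delta$ be a continuous
function of $\kappa(\nu)$ with values in $[0,1]$, equal to $0$ for
$\kappa\le\delta$ and to $1$ for $\kappa\ge2\delta$. The previous case
applies to $\Phi\Psi_\delta$ and to $\kappa\Psi_\delta$. The remainder
$\Phi(1-\Psi_\delta)$ is bounded in modulus by
$C(\kappa-\kappa\Psi_\delta)$. By (\ref{Total}) the averages of this
bound converge to $C\,\fn(\kappa-\kappa\Psi_\delta)$, which tends to zero
with $\delta$. Q.E.D.

\section{The transition}\label{ScTrans}

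{\it Proof of Theorem \ref{ThTrans}:} Take the critical flow as the
reference flow, and drive all the flows by the same Brownian motion. By
(H3) and Lemma \ref{LPois}(b), the quantities $\sigma_\eps$,
$\gamma_\eps$ and $D_\eps$ converge to $\sigma$, $\gamma$ and $D$. (For
$\lb_\eps<0$ the matrix $D_\eps$ is only an auxiliary quantity, defined
by (\ref{DefD}).)

(a) The quadratic variation of the martingale in (\ref{Lin}) at time
$Ts$, divided by $T$, converges in probability to $\sigma^2s$. By the
invariance principle for continuous martingales, $S_{Ts}/\sqrt T$
converges in law to $B_s$. Hence $\Lambda_{Ts}/\sqrt T\to B^*_s$, jointly
with it.

For bounded $s$ the error in (\ref{Refl}) is of order $T^{1/3}$ in
probability. This gives the convergence of the second component. For the
third one, apply Proposition \ref{PrChar} with $n=R\sqrt T$ and with
$\sqrt R\,\xi$ in place of $\xi$. For every fixed $R$ we get, in the
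metric (\ref{Metric}),
\begin{equation}\label{Unif}
\sup_{t:\,\Lambda_t\le R\sqrt T}{\rm dist}\Big(\cM_t[\sqrt T],\
\cG\Big(\frac{\Lambda_t}{\sqrt T}D\Big)\Big)\to0
\quad\text{in probability}.
\end{equation}
Since $\Lambda_{Ts}/\sqrt T$ is tight for each $s$, part (a) follows.

(b) The first statement follows from Theorem \ref{ThCLT} and
$D_\eps\to D$. For the second one, note that the same $n$ can be used in
Section \ref{ScInd} for all flows in $\cU$ with $\lb\ge0$. Excluding
countably many values of $n$, we may assume that
\[
\inf\{t:S_t=n\}=\inf\{t:S_t>n\}
\]
almost surely for the critical flow. The flows converge in probability in
$C^1$, locally uniformly in time \cite{K}. Hence the times $T_\eps$ and
the diffeomorphisms $\phi^\eps_{T_\eps}$ converge in probability.

Every limit point of the laws $\Pi_\eps$ is therefore stationary for the
critical chain, and it satisfies (\ref{Tight}). By uniqueness,
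$\Pi_\eps\to\Pi$. The integrals $\int_0^{T_\eps}\Phi(\nu_s)\,ds$ converge
in probability, uniformly in the initial measure. They are bounded in
$L^2$, because $K_{T_\eps}$ is. So their expectations converge uniformly,
and the limit is a continuous function of the initial measure. The same
holds with $\kappa$ in place of $\Phi$. Thus
$\fn_\eps(\Phi)\to\fn(\Phi)$ by (\ref{Defn}). Finally,
$\EXP\,\Phi(\mu^\eps)=\lb_\eps\fn_\eps(\Phi)$.

(c) Take $T=\lb_\eps^{-2}$, so that $b=-1$. The martingale in (\ref{Lin})
has quadratic variation at most $Ct$. Doob's inequality on dyadic
intervals gives, for large $R$,
\[
\PROB\Big\{\sup_{s\ge R}S_{Ts}>0\Big\}\le C/R .
\]
Together with part (a) this shows that $|\lb_\eps|\Lambda_t$ converges in
law to $B^*_\infty$ when $t/T\to\infty$. The maximum of a Brownian motion
with variance $\sigma^2$ and drift $-1$ is exponential with mean
$\sigma^2/2$. It remains to apply (\ref{Unif}). Q.E.D.

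\section{Planar flows with independent components}\label{ScPlane}

{\it Proof of Theorem \ref{ThPlane}:} The noise fields are
$f_j\partial_1$ and $f_j\partial_2$. By the assumptions on $f$, their
linear combinations take arbitrary values at any two distinct points of
the torus, and have an arbitrary $1$-jet at any one point. So the
diffusions on the connected manifolds $\Omega$ and $SM$ are elliptic, and
(C) and (D) hold.

The vector $w_t=D\phi_tv_0$ satisfies
\[
dw_t=\sum_j\big(w_t\cdot\nabla f_j(x_t)\big)\,d\vec\theta_j(t).
\]
It is thus a time-changed planar Brownian motion. Since $\log|w|$ is
harmonic in the plane, $S_t$ is a martingale with bounded coefficients.
Hence $\lb=0$.

The process $x_t$ is itself a martingale, so $\chi=0$ in (\ref{Corr}).
Therefore
\[
D=\frac12\,m_2(F)\,{\rm Id},\qquad\text{where }F(x,y)=|f(x)-f(y)|^2 .
\]
The difference $x_t-y_t$ is a planar Brownian motion run at speed
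$F(z_t)$. Let $G$ be the Green function of the torus, whose Laplacian is
$2\pi\delta_0-2\pi/\mathcal A$. Then $G(x-y)=-H(x,y)+O(1)$, and
$F(x,y)|\nabla G(x-y)|^2$ is bounded. By It\^o's formula,
\[
G(x_t-y_t)+\frac\pi{\mathcal A}\int_0^tF(z_s)\,ds
\]
is a martingale. Hence
\[
\EXP\int_0^tF(z_s)\,ds=\frac{\mathcal A}\pi\big(\EXP H(z_t)-H(z_0)\big)
+O(1).
\]
By (\ref{Comp}) and Lemma \ref{LGreen}, $\EXP H(z_t)\to\infty$. Comparing
with (\ref{Mean}), we get $m_2(F)=\mathcal A/\pi$. Q.E.D.

\end{document}
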